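\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\sym}{\mathcal S}
\newcommand{\pP}{\mathsf P}
\newcommand{\pQ}{\mathsf Q}
\newcommand{\pa}{\mathsf a}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Optimal Support Control and Cascade Structure\\ for Biorthogonal Matrix Extension with Symmetry}
\author{Claude}
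\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\pP,\wt\pP)$ be a biorthogonal pair of $r\times s$ matrices of Laurent polynomials with a common compatible symmetry, whose entries have support lengths at most $n$ and $\wt n$. Zhuang extended such a pair to a biorthogonal pair of square matrices with symmetry, and bounded the support lengths of the extension by $n+\wt n$ when $r=1$. We prove this bound for every $r$, in a stronger column-by-column form. It is optimal for all $n,\wt n$ if $2\le r<s$ or $(r,s)=(1,3)$. For $r=1$ and $s\ge4$ we obtain the bound $\max(n,\wt n)+1$, from which the term $1$ cannot be removed. For $s\ge3$ we also factor the extension into at most $20(n+\wt n+3)$ biorthogonal pairs with symmetry and with support lengths at most $2$. Linear growth of this number is unavoidable, and for $s=2$ factors of bounded length do not suffice. As an application, we bound the lengths of the high-pass filters of symmetric biorthogonal multiwavelets of any multiplicity.
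\end{abstract}

\noindent\emph{Keywords:} matrix extension, biorthogonal multiwavelets, symmetry, support control, cascade structure.

\section{Introduction and Main Results}

Deriving the high-pass filters of a filter bank from its low-pass filters is a matrix extension problem for Laurent polynomials. One wants the new filters to be symmetric and short, and the whole bank to be a cascade of simple blocks. Han and Zhuang \cite{HZ} achieved all of this for paraunitary matrices. This paper treats the biorthogonal case. We begin with the notation.

All coefficients lie in a subfield $\F$ of $\mathbb C$ that is closed under conjugation. For $\pP(z)=\sum_kP_kz^k$ put $\pP^*(z)=\sum_k\overline{P_k}^Tz^{-k}$. The \emph{length} $\len p$ of a Laurent polynomial is the difference between its highest and lowest exponents, with $\len0=-\infty$. The length of a matrix is the largest length of an entry. We write $e_i$ for the coordinate row vectors and $e_{ij}$ for the matrix units.

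A Laurent polynomial $p$ has \emph{symmetry} if $\sym p(z):=p(z)/p(1/z)$ equals $\pm z^c$ for some $c\in\Z$. The zero polynomial has every symmetry, and $\sym$ acts on matrices entrywise. A \emph{pattern} is a row vector with entries of the form $\pm z^c$. We call a pair $(\pP,\wt\pP)$ of $r\times s$ matrices \emph{admissible} if
\[
\pP\wt\pP^*=I_r,\qquad \sym\pP=\sym\wt\pP=\theta_1^*\theta_2
\]
for a row pattern $\theta_1$ and a column pattern $\theta_2$. An \emph{extension} of this pair is an admissible pair of $s\times s$ matrices
\[
\pP_e=\begin{bmatrix}\pP\\ \pQ\end{bmatrix},\qquad
\wt\pP_e=\begin{bmatrix}\wt\pP\\ \wt\pQ\end{bmatrix}
\]
with the same column pattern $\theta_2$.

Zhuang \cite[Theorem 1]{Z} (see also \cite{Z2}) proved that an extension always exists, and that for $r=1$ its lengths can be kept at most $\len\pP+\len\wt\pP$. That theorem gives no bound for $r>1$, which is the case needed for multiwavelets. A natural guess is that each new row and its dual row can be given total length at most $\len\pP+\len\wt\pP$. The next example shows that symmetry can prevent this.

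\begin{example}\label{ex}
Let $z=w^2$, $u=(w+w^{-1})/2$ and $v=(w-w^{-1})/2$, so that $u^2-v^2=1$. The matrices
\[
P=\begin{bmatrix}u&v&1&0&0\\ v&u&0&1&0\\ 1&0&u&-v&1\end{bmatrix},\qquad
Y=\begin{bmatrix}u&-v&0&0&-u\\ 0&0&0&1&v\\ 1&0&-u&-v&1\end{bmatrix}^T
\]
satisfy $PY=I_3$. With $D_1=\diag(1,1,w)$ and $D_2=\diag(w,w,1,1,w)$, the formulas $\pP=D_1^{-1}PD_2$ and $\wt\pP^*=D_2^{-1}YD_1$ define an admissible pair with both lengths equal to $1$.

No nonzero constant column is annihilated by $P$, so each row of $\wt\pQ$ has length at least $1$. A row of $\pQ$ of length at most $1$ would give a nonzero row $q$ with $qY=0$ and with entries in the span of $1,u,v$. Then
\[
q_4=-vq_5,\qquad q_1=u(q_3-uq_5),\qquad u(q_1-q_5)=vq_2 .
\]
Hence $q_5\in\F$, $q_1\in\F u$ and $q_1-q_5\in\F v$, which forces $q=0$. So in every extension, each new row and its dual row have total length at least $3$.
\end{example}

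Our first result shows that this loss of one unit is the worst that can happen. It also controls each column separately.

\begin{theorem}\label{t1}
Let $(\pP,\wt\pP)$ be an admissible pair of $r\times s$ matrices. Let $n_k,\wt n_k\ge0$ be integers bounding the lengths of the $k$th columns of $\pP,\wt\pP$, and put $n=\max_kn_k$ and $\wt n=\max_k\wt n_k$. Then there are an extension and numbers $\lambda_1,\dots,\lambda_s\in\frac12\Z\cap[-n,\wt n]$ such that
\begin{equation}\label{main}
\len[\pP_e]_{j,k}\le n_k+\lceil\lambda_j\rceil,\qquad
\len[\wt\pP_e]_{j,k}\le\wt n_k+\lceil-\lambda_j\rceil,\qquad 1\le j,k\le s .
\end{equation}
In particular, $\len[\pP_e]_{j,k}\le n_k+\wt n$ and $\len[\wt\pP_e]_{j,k}\le\wt n_k+n$.
\end{theorem}

By Example \ref{ex}, the $\lambda_j$ cannot always be integers. To discuss optimality, let $\Lambda=\Lambda(r,s,n,\wt n)$ be the least integer such that every admissible pair of $r\times s$ matrices with $\len\pP\le n$ and $\len\wt\pP\le\wt n$ has an extension with $\len\pP_e,\len\wt\pP_e\le\Lambda$.

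\begin{theorem}\label{t2}
Let $1\le r<s$ and $n,\wt n\ge0$.
\begin{enumerate}
\item[\rm(i)] If $r\ge2$, then $\Lambda=n+\wt n$. More precisely, there is always an extension with
\[
\len\pQ\le\min(n+\wt n,\,r\wt n),\qquad \len\wt\pQ\le\min(n+\wt n,\,rn),
\]
and neither bound can be lowered, even if the other is dropped.
\item[\rm(ii)] If $r=1$, then $\Lambda=\max(n,\wt n)$ for $s=2$, and $\Lambda=n+\wt n$ for $s=3$.
\item[\rm(iii)] If $r=1$ and $s\ge4$, then $\max(n,\wt n)\le\Lambda\le\max(n,\wt n)+1$. The upper value is attained whenever $n=\wt n$ is odd.
\end{enumerate}
\end{theorem}

A \emph{cascade of order $\ell$} for an admissible pair of square matrices is a factorization
\[
\pP_e=\pP_J\cdots\pP_1,\qquad\wt\pP_e=\wt\pP_J\cdots\wt\pP_1
\]
in which $\pP_j\wt\pP_j^*=I_s$, $\len\pP_j\le\ell$, $\len\wt\pP_j\le\ell$, and $\sym\pP_j=\sym\wt\pP_j=\vartheta_j^*\vartheta_{j-1}$ for a chain of patterns $\vartheta_0=\theta_2,\vartheta_1,\dots,\vartheta_J$. The factorization in \cite[Theorem 1]{Z} comes with no bound on the lengths or the number of the factors.

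\begin{theorem}\label{t3}
\begin{enumerate}
\item[\rm(i)] If $s\ge3$, every admissible pair of $s\times s$ matrices of lengths at most $N$ has a cascade of order $2$ with $J\le20(N+3)$. This applies to the extension in Theorem \ref{t1} with $N=n+\wt n$.
\item[\rm(ii)] Let $r<s$, let $a$ have symmetry and length $n$, and put $\pP=[I_r,0]+ae_{1s}$ and $\wt\pP=[I_r,0]$. Every cascade of order $2$ of an extension has $J\ge n-1$. If $s=2$ and $n>4\ell$, then no extension has a cascade of order $\ell$.
\end{enumerate}
\end{theorem}

Theorems \ref{t1} and \ref{t3} are biorthogonal counterparts of Theorems 1 and 2 in \cite{HZ}, where $\lceil n/2\rceil$ elementary factors suffice. Biorthogonal extension without symmetry was studied by Goh and Yap \cite{GY}, and scalar filters with any integer dilation by Chui, Han and Zhuang \cite{CHZ}. For factorizations without symmetry, see \cite{PL,SZ}. The lower bound for $(r,s)=(1,3)$ is essentially \cite[Example 1]{Z}.

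Several classical ideas enter the proofs. Lemma \ref{split} is a symmetric form of Forney's minimal bases \cite{F}, or of the Birkhoff--Grothendieck splitting, and its geometric content belongs to the theory of weighted projective lines \cite{GL}. Conjugation by a hyperbolic matrix, as in Lemma \ref{move}, is the device used by Lubotzky, Mozes and Raghunathan \cite{LMR} for word lengths in lattices; see also \cite{R}. The exception $s=2$ parallels Nagao's theorem \cite{N}. We prove what we need directly.

The paper is organized as follows. Section 2 proves Theorem \ref{t1} and gives an algorithm. Sections 3 and 4 prove Theorems \ref{t2} and \ref{t3}. Section 5 contains the application to multiwavelets, and Section 6 some closing remarks.

\section{Proof of Theorem \ref{t1} and an Algorithm}

Let $R=\F[w,w^{-1}]$, $\cO=\F[[w^{-1}]]$ and $\K=\F((w^{-1}))$, and keep $u,v$ as in Example \ref{ex}. The \emph{degree} of a matrix over $\K$ is the highest exponent of $w$ in it.

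Suppose that $\sym\mathsf A=\theta^*\theta'$ with $\theta=[\varepsilon_jz^{c_j}]_j$ and $\theta'=[\varepsilon'_kz^{c'_k}]_k$. The \emph{centered form} of $\mathsf A$ is $B(w)=\diag(w^{c_j})\mathsf A(w^2)\diag(w^{-c'_k})$. It satisfies
\begin{equation}\label{type}
B(1/w)=EB(w)E',\qquad B(-w)=CB(w)C',
\end{equation}
where $E=\diag(\varepsilon_j)$, $C=\diag((-1)^{c_j})$, and $E',C'$ are defined likewise. Conversely, every matrix over $R$ satisfying \eqref{type} is such a centered form. Centering respects products with matching patterns, and $\deg B_{jk}=\len\mathsf A_{jk}$.

Let $P$ and $Y$ be the centered forms of $\pP$ and $\wt\pP^*$, so that $PY=I_r$. Finding an extension amounts to finding $U\in GL_s(R)$ that satisfies \eqref{type} with the column signs of $P$, such that $U$ begins with the rows $P$ and $U^{-1}$ begins with the columns $Y$.

\begin{lemma}\label{trace}
If $B\in GL_s(R)$ satisfies \eqref{type}, then $\det B$ is constant, $\tr E=\tr E'$ and $\tr EC=\tr E'C'$.
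\end{lemma}

\begin{proof}
The determinant is a monomial that is invariant up to sign under $w\mapsto1/w$. The matrix $B(1)$ conjugates $E'$ to $E$, and $B(\sqrt{-1})$ conjugates $E'C'$ to $EC$.
\end{proof}

Let $M$ be a free $R$-module of finite rank with commuting $\F$-linear involutions $\sigma,\iota$ such that $\sigma(ay)=a(1/w)\sigma y$ and $\iota(ay)=a(-w)\iota y$. The basic example is $R^s$ with
\begin{equation}\label{inv}
\sigma y=y(1/w)E,\qquad\iota y=y(-w)C
\end{equation}
for given column signs $E,C$. The dual module $M^\vee$ inherits such involutions, and $\iota$ extends to $V=\K\otimes_RM$. A vector $y\in V$ is \emph{graded} if $\iota y=\pm y$. A graded $y\in M$ is \emph{homogeneous} if also $\sigma y=\pm y$. The two signs form its \emph{type}, so there are four types.

A \emph{lattice} $T$ is the $\cO$-span of a graded basis of $V$. Equivalently, it is a finitely generated $\iota$-invariant $\cO$-submodule that spans $V$. Put
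\[
|y|_T=\min\{a\in\Z:y\in w^aT\},\qquad T^\vee=\{\wt y\in V^\vee:\la T,\wt y\ra\subseteq\cO\}.
\]
The \emph{width} of a nonzero $y\in M$ is $|y|_T+|\sigma y|_T$. It is unchanged when $y$ is multiplied by $w$. Widths are bounded below, because in a fixed basis $|y|_T$ differs from the degree of the coordinate vector by a bounded amount.

\begin{lemma}\label{split}
For every lattice $T$, the module $M$ has a graded basis $(f_j)$ such that
\begin{enumerate}
\item[\rm(1)] $|\sum_ja_jf_j|_T=\max_j(\deg a_j+|f_j|_T)$ for all $a_j\in\K$;
\item[\rm(2)] the basis consists of homogeneous vectors and of pairs $f,\sigma f$ with $|\sigma f|_T=|f|_T-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors fixed by $\iota$ form a free module over the principal ideal domain $\F[w^2,w^{-2}]$, and a basis of it is a graded basis of $M$. Choose a graded basis $(f_j)$ of least total width. We omit the subscript $T$.

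Suppose that (1) fails. Then some nontrivial combination $y=\sum_ic_iw^{-|f_i|}f_i$ with $c_i\in\F$ has $|y|<0$, and we may take $y$ graded. Among the $f_i$ with $c_i\ne0$, let $f_j$ have the largest width. Then $|\sigma y|\le|f_j|+|\sigma f_j|$. Replacing $f_j$ by $y$ lowers the total width, which is impossible. Thus (1) holds for every graded basis of least total width, and so for $(\sigma f_j)$ as well.

Let $2\lambda_j$ be the width of $f_j$. By (1) for both bases, a vector whose expansion involves $f_j$ has width at least $2\lambda_j$. Hence the $f_j$ with $\lambda_j<\lambda$ span the submodule $M_\lambda$ generated by all vectors of width less than $2\lambda$. This submodule is invariant under $\sigma$ and $\iota$. Multiply the $f_j$ by powers of $w$ so that $|f_j|=\lceil\lambda_j\rceil$. For $\lambda\in\frac12\Z$ let
\[
W_\lambda=\{y\in M:|y|\le\lceil\lambda\rceil,\ |\sigma y|\le\lfloor\lambda\rfloor\}.
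\]
By (1) again, the $f_j$ with $\lambda_j=\lambda$ give an $\F$-basis of $W_\lambda/(W_\lambda\cap M_\lambda)$. We may replace them by any graded vectors of $W_\lambda$ with this property, and we still have a basis of $M$ of least total width.

If $\lambda\in\Z$, then $\sigma$ and $\iota$ act on $W_\lambda$, and we choose common eigenvectors. If $\lambda\notin\Z$, then $y\mapsto w\sigma y$ is an involution of $W_\lambda$ that anticommutes with $\iota$. We keep the basis vectors $f$ with $\iota f=f$, and replace the others by the vectors $w\sigma f$. Dividing the latter by $w$ gives (2).
\end{proof}

We call the half-widths $\lambda_1\le\lambda_2\le\cdots$ of such a basis the \emph{indices} of $T$, and put $\vol T=-\sum_j\lambda_j$. Non-integer indices occur in pairs. The lemma has four consequences.
\begin{itemize}
\item[(a)] The index $\lambda_j$ is the least $\lambda$ such that $M$ contains $j$ vectors of width at most $2\lambda$ that are independent over $R$. So enlarging $T$ does not increase any index. The indices of $w^aT$ are $\lambda_j-a$.
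\item[(b)] The dual basis satisfies the lemma for $T^\vee$, with $|f_j^\vee|_{T^\vee}=-|f_j|_T$. So $T^\vee$ has the indices $-\lambda_j$.
\item[(c)] Replacing each pair $f,\sigma f$ by $f\pm\sigma f$ gives a homogeneous basis $(q_j)$ of $M$. With its dual basis $(\wt q_j)$ it satisfies $|q_j|_T=\lceil\lambda_j\rceil$ and $|\wt q_j|_{T^\vee}=\lceil-\lambda_j\rceil$.
\item[(d)] The number $\vol T$ is the degree of the determinant of a basis of $T$ with respect to $(q_j)$. By Lemma \ref{trace}, any homogeneous basis of $M$ gives the same value.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t1}]
Give $R^s$ the involutions \eqref{inv} determined by $\theta_2$, and let
\[
M=\{y\in R^s:yY=0\},\qquad\Pi=I_s-YP .
\]
The module $M$ is invariant, $R^s=R^rP\oplus M$, and $y\mapsto y\Pi$ is the projection onto $M$. We identify $M^\vee$ with the columns $\wt y$ satisfying $P\wt y=0$. Appending a homogeneous basis of $M$ to $P$ gives an extension $U$, and $U^{-1}$ is obtained by appending the dual basis to $Y$.

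Take $T=\{y\in V:\deg y_k\le n_k\text{ for all }k\}$. Since $\deg\Pi_{lk}\le\wt n_l+n_k$, we have $|e_l\Pi|_T\le\wt n_l$. Also $\wt y_l=(e_l\Pi)\wt y$ for $\wt y\in M^\vee$. Therefore
\begin{equation}\label{deg}
\deg y_k\le n_k+|y|_T,\qquad\deg\wt y_k\le\wt n_k+|\wt y|_{T^\vee}.
\end{equation}
The bases in (c) now give \eqref{main} for the new rows, with the indices of $T$ as the numbers $\lambda_j$. For the first $r$ rows take $\lambda_j=0$.

A nonzero $a\in R$ has $\deg a(w)+\deg a(1/w)\ge0$. So \eqref{deg} shows that widths are at least $-2n$ in $M$ and at least $-2\wt n$ in $M^\vee$. By (b), the indices of $T$ lie in $[-n,\wt n]$.
\end{proof}

The construction uses only linear algebra over $\F$ and division of polynomials.

\begin{algo}[Extension with support control]\leavevmode
\begin{enumerate}
\item \textbf{Initialization.} Form $P$ and $Y$, and compute a graded basis of $M$. Put $|y|=\max_k(\deg y_k-n_k)$.
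\item \textbf{Support reduction.} While (1) of Lemma \ref{split} fails for $(f_j)$ or $(\sigma f_j)$, apply the replacement in its proof to that basis. The total width drops each time, so the loop ends.
\item \textbf{Symmetrization.} Change the basis in each $W_\lambda$ as in that proof, and form $(q_j)$ as in (c).
\item \textbf{Output.} Append the rows $q_j$ to $P$ and undo the centering to get $\pP_e$. Put $\wt\pP_e=(\pP_e^{-1})^*$.
\end{enumerate}
\end{algo}

\section{Proof of Theorem \ref{t2}}

To shorten $\pQ$ and $\wt\pQ$ at the same time, we need a lattice whose indices are all close to $0$. The next lemma obtains one by a generic choice.

\begin{lemma}\label{balance}
Let $m\ge2$ and $n\ge1$. Let $b_0,\dots,b_m$ be a graded basis of $V$ whose $\cO$-span has volume $0$, and put
\[
L=\cO b_1+\dots+\cO b_m,\qquad T_\pm=\cO w^{\pm n}b_0+L .
\]
Suppose that the indices of $T_-$ are nonnegative and those of $T_+$ are nonpositive. Then there is a lattice $T$ with $w^{-n}T_+\subseteq T\subseteq w^nT_-$ whose indices all lie in $[-1,1]$.
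\end{lemma}

\begin{proof}
Let $\cE$ be the space of $\K$-linear maps $X$ of $V$, written on the right, that commute with $\iota$ and satisfy $b_0X=0$ and $LX\subseteq L$. For $h\in I+\cE$ with $Lh=L$, put $g_i=b_ih^{-1}$. For integers $\alpha_1,\dots,\alpha_m,a\in[-n,n]$ let
\[
T_\alpha=\cO b_0+\sum_{i=1}^m\cO w^{\alpha_i}g_i,\qquad A_a=\cO b_0+w^aL .
\]
Then $w^{-n}T_+=A_{-n}\subseteq T_\alpha\subseteq A_n=w^nT_-$. These lattices depend on finitely many coefficients of $h$. The word \emph{generic} will refer to a nonempty Zariski open set of such coefficients.

\emph{Step 1: a property of generic $h$.} Fix $\alpha$ and a type. Let $W$ be the finite-dimensional space of homogeneous vectors of that type in $A_n$. The lattice $T_\alpha h$ does not depend on $h$, and the map
\[
\Phi_h:W\to A_n/T_\alpha h,\qquad y\mapsto yh,
\]
is affine in $h$ and has kernel $W\cap T_\alpha$. Choose $h$ generic, so that all these maps have the largest possible rank. If a linear map $\Phi$ has the largest rank in a pencil $\Phi+t\Psi$, then $\Psi(\ker\Phi)\subseteq\operatorname{im}\Phi$, since otherwise a larger minor would have a nonzero linear term in $t$. Applying this to the maps $\Phi_{(I+tX)h}$ gives
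\begin{equation}\label{tangent}
yX\in W+T_\alpha\qquad(y\in W\cap T_\alpha,\ X\in\cE).
\end{equation}

We deduce the following statement.
\begin{quote}
$(*)$ Let $y\in M\cap T_\alpha$ and $\wt y\in M^\vee$ be homogeneous, with the same sign under $\iota$ and opposite signs under $\sigma$. Suppose that $|\wt y|_{T_\alpha^\vee}\le-1$ and $\deg\la w^ag_\nu,\wt y\ra\ge-1$ for some $\nu$. Then $y\in A_a$.
\end{quote}
Indeed, a vector of the same type as $y$ pairs with $\wt y$ to an antisymmetric Laurent polynomial, whose constant term is zero. By \eqref{tangent}, the constant term of $\la yX,\wt y\ra$ is therefore zero for all $X\in\cE$. Write $y=y_0b_0+\sum_iy_ig_i$, where $y_0\in\cO$. If $\deg y_i>a$ for some $i\ge1$, then $c=\deg(y_i\la g_\nu,\wt y\ra)\ge0$. Let $X$ send $g_i$ to $w^{-c}g_\nu$, and $b_0$ and the other $g_j$ to zero. It commutes with $\iota$, because $y$ and $\wt y$ have the same sign under $\iota$. So $X\in\cE$. But $\la yX,\wt y\ra$ has degree $0$, a contradiction.

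\emph{Step 2: a chain of lattices.} Start from $\alpha=(n,\dots,n)$. Repeatedly lower a largest one of $\alpha_2,\dots,\alpha_m$ by $1$, until they all vanish. Then lower $\alpha_2$ in unit steps to $-n$. We claim that every lattice in this chain has all its indices at most $1$. This holds for the first lattice $w^nT_-$, because the indices of $T_-$ are nonnegative with sum $n$.

Suppose that the claim first fails in passing from $T$ to $T'$, where $\alpha_\nu$ drops from $a$ to $a-1$. By (b), there is a nonzero graded $f\in M^\vee$ with $|f|_{T'^\vee}\le-2$ and $|\sigma f|_{T'^\vee}\le-1$. Put $\beta=\la w^ag_\nu,f\ra$ and $\gamma=\la w^ag_\nu,\sigma f\ra$. We have $T=T'+\cO w^ag_\nu$, and $f$ has width at least $-2$ for $T^\vee$. So it is impossible that both $\deg\beta\le-2$ and $\deg\gamma\le-1$.

The four vectors $f\pm\sigma f$ and $wf\pm w^{-1}\sigma f$ have the four different types and lie in $w^{-1}T'^\vee$. They pair with $w^ag_\nu$ to $\beta\pm\gamma$ and $w\beta\pm w^{-1}\gamma$. If two of these values had degree at most $-2$, solving for $\beta$ and $\gamma$ would give $\deg\beta\le-2$ and $\deg\gamma\le-1$. So three of them have degree at least $-1$. By $(*)$, for at least three types, every homogeneous vector of that type in $T'$ lies in $A_a$.

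Now take a basis for $T'$ as in Lemma \ref{split}. Let $y$ be a member of negative width, rescaled so that $|y|_{T'}=0$ and $|\sigma y|_{T'}\le-1$. The vectors $y\pm\sigma y$ and $w^{-1}y\pm w\sigma y$ lie in $T'$ and have the four different types. So three of them lie in $A_a$. The $\cO$-span of any three contains $y$, and hence $y\in A_a$. The same argument applies to $\sigma y$. Thus every basis vector of negative width has the same width for $T''=T'\cap A_a$ as for $T'$.

For a lattice, let $\Delta_+$ be the sum of its positive indices and $\Delta_-$ the sum of the absolute values of its negative indices. Then $\vol=\Delta_--\Delta_+$. We have $\Delta_+(T')\ge2$, since $T'$ has an index greater than $1$ and non-integer indices come in pairs. So (a) gives
\begin{equation}\label{low}
\Delta_-(T'')\ge\Delta_-(T')\ge\vol T'+2 .
\end{equation}

If $a\ge1$, then $T''$ is obtained from $T'$ by changing $\alpha_1$ from $n$ to $a$. Hence $\vol T''=\vol T'-(n-a)$. Also $T''\supseteq w^{a-1}T_-$, so $\Delta_+(T'')\le n-a+1$. This gives $\Delta_-(T'')\le\vol T'+1$.

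If $a\le0$, then $T''\subseteq w^aT_+$. The indices of $T_+$ are nonpositive with sum $-n$, so $\Delta_-(T'')\le n+a=\vol T'+1$. Both cases contradict \eqref{low}, and the claim follows.

\emph{Step 3: duality.} For $\alpha=(n,-n,0,\dots,0)$ and generic $h$, the indices of $T_\alpha$ are thus at most $1$. By (b), the hypotheses of the lemma also hold for $M^\vee$ and the basis dual to $(b_i)$. The lattice $T_\alpha^\vee$ has the same form as $T_\alpha$, with $h$ replaced by its inverse transpose and the subscripts $1,2$ interchanged. So for generic $h$ its indices are also at most $1$. As $\F$ is infinite, some $h$ satisfies both conditions, and we take $T=T_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $M$ and $\Pi$ be as in the proof of Theorem \ref{t1}, and put
\[
S_-=V\cap\cO^s,\qquad S_+=\cO^s\Pi .
\]
The lattice $S_+^\vee$ consists of the columns in $V^\vee$ of degree at most $0$. So the indices of $S_-$ are nonnegative, and those of $S_+$ are nonpositive.

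Since $S_-$ is a direct summand of $\cO^s$, fact (d) shows that $-\vol S_-$ is the largest degree of a maximal minor of a homogeneous basis of $M$. By Jacobi's identity for the minors of $U$ and $U^{-1}$, these minors are nonzero constant multiples of the $r\times r$ minors of $Y$. The same reasoning applies to $S_+^\vee$. Hence $-\vol S_-$ and $\vol S_+$ are the largest degrees of the $r\times r$ minors of $Y$ and of $P$, respectively.

(i) We may assume that $\wt n\le n$, so that $rn\ge n+\wt n$. Apply the proof of Theorem \ref{t1} with $n_k=n$ and $\wt n_k=\wt n$. Then $T=w^nS_-$, so the numbers $n+\lambda_j$ for the new rows are the indices of $S_-$. They are nonnegative with sum at most $r\wt n$. This gives both upper bounds.

For sharpness, let $n,\wt n$ be arbitrary. Choose integers $\ell_i\in[0,\wt n]$ with $\ell_1+\dots+\ell_{r-1}=\min(n,(r-1)\wt n)$ and $\ell_r=\wt n$. Let $Y_{ii}=1$ and $Y_{i+1,i}=-u^{\ell_i}$ for $1\le i\le r$, and let the other entries vanish. Put $P=[Y_0^{-1},0]$, where $Y_0$ is the top $r\times r$ block of $Y$. Then $\deg P\le n$, $\deg Y\le\wt n$, and \eqref{type} holds with $E=I$ and $C_{ii}=(-1)^{\ell_1+\dots+\ell_{i-1}}$ for $i\le r+1$. Column $r+1$ of $P$ vanishes, so some new row $q$ has $q_{r+1}\ne0$. From $qY=0$ we get $q_1=u^{\ell_1+\dots+\ell_r}q_{r+1}$. Hence $\len\pQ\ge\min(n+\wt n,r\wt n)$. Interchanging $\pP$ and $\wt\pP$ gives the other lower bound.

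(ii) For $r=1$ we have $\Lambda\ge\max(n,\wt n)$, as the rows $[1,a,0,\dots,0]$ and $[1,0,\dots,0]$ show. For $s=2$ equality holds, since $U^{-1}$ is a constant multiple of the adjugate of $U$. For $s\ge3$ consider
\begin{equation}\label{row}
P=[1,0,u^n,\dots,u^n],\qquad Y=[1,u^{\wt n},0,\dots,0]^T .
\end{equation}
If $s=3$, some new row is $[-u^{\wt n}b,\,b,\,c]$ with $b\ne0$. The minor $c+u^{n+\wt n}b$ is an entry of $U^{-1}$, up to a nonzero constant. Either this minor or $c$ has degree at least $n+\wt n$. Theorem \ref{t1} gives the matching upper bound.

(iii) Put $N=\max(n,\wt n)$, $d=\deg P$ and $\wt d=\deg Y$. By Theorem \ref{t1} we may assume that $d+\wt d>0$. We have $\vol S_-=-\wt d$ and $\vol S_+=d$. Choose $l$ with $\deg Y_l=\wt d$. Then $\cO^s=S_-\oplus\cO e_l$, so $S_+=S_-+\cO e_l\Pi$. Comparing volumes gives $|e_l\Pi|_{S_-}=d+\wt d$.

Put $b_0=w^{-d}e_l\Pi$, and complete $w^{-\wt d}b_0$ to a graded basis of $S_-$ by vectors $b_1,\dots,b_{s-2}$. Then
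\[
S_-=\cO w^{-\wt d}b_0+L,\qquad S_+=\cO w^db_0+L,\qquad \vol(\cO b_0+L)=0 .
\]
Lemma \ref{balance} applies with $m=s-2$ and with $N$ in place of $n$, because $T_-\subseteq S_-$ and $T_+\supseteq S_+$. It gives a lattice $T$ with indices in $[-1,1]$ such that $T\subseteq w^NS_-$ and $T^\vee\subseteq w^NS_+^\vee$. The two bases in (c) then have degree at most $N+1$.

Finally let $n=\wt n$ be odd in \eqref{row}. The column signs are $E=I$ and $C=\diag(1,-1,\dots,-1)$. By Lemma \ref{trace}, every new row has sign $-1$ under $\iota$. So all entries of $U$ and $U^{-1}$ outside the first row and column are even in $w$. However,
\[
\sum_{j\ge2}(U^{-1})_{2j}U_{j3}=\Pi_{23}=-u^{2n}.
\]
One of these entries has degree at least $n$, and hence at least $n+1$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

Let $s\ge3$ and fix sign matrices $E,C$. Let $\Gamma$ be the group of all $B\in GL_s(R)$ that satisfy \eqref{type} with $E'=E$ and $C'=C$. It is a subgroup of
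\[
G=\{g\in GL_s(\K):g(-w)=Cg(w)C,\ \deg\det g=0\}.
\]
Put $K=G\cap GL_s(\cO)$ and $\|g\|=\max(\deg g,\deg g^{-1})$. This size is unchanged by multiplication by $K$ on either side.

Call $g\in G$ \emph{good} if $g\in\Gamma K$. Join two good cosets $gK$ and $g'K$ if $\|g^{-1}g'\|\le2$, and let $\rho(g,g')$ be the resulting graph distance, possibly infinite. Suppose that $U\in\Gamma$ and $\rho(I,U)\le J$ with $J\ge1$. Choosing representatives in $\Gamma$ along a path writes $U$ as a product of at most $J$ elements of $\Gamma$ of size at most $2$. We shall build short paths in $G$ and make their vertices good by generic choices.

\begin{lemma}\label{open}
Let $g(t)\in G$, $t\in\F$, have entries in $\K[t]$. If $g(0)$ is good, then $g(t)$ is good for all but finitely many $t$.
\end{lemma}

\begin{proof}
Take $M=R^s$ with the involutions \eqref{inv}. For $g\in G$, the lattice $T_g=\cO^sg^{-1}$ has volume $0$. If $g$ is good, then $T_g$ is spanned by a homogeneous basis of $M$, so its indices vanish.

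Conversely, suppose that the indices vanish. Lemma \ref{split} gives $B\in GL_s(R)$ with homogeneous rows and $Bg\in GL_s(\cO)$. Let $E'',C''$ be the row signs of $B$. The constant term of $Bg$ conjugates $C$ to $C''$, so $\tr C=\tr C''$. Together with Lemma \ref{trace}, this shows that each of the four types occurs equally often in $(E,C)$ and in $(E'',C'')$. After permuting rows we have $B\in\Gamma$ and $Bg\in K$, so $g$ is good.

Thus $g$ is good exactly when $T_g$ has no negative index. This means that no nonzero $y\in R^s$ satisfies $\deg(yg)\le-1$ and $\deg((\sigma y)g)\le0$. By Cramer's rule, $\deg g(t)^{-1}$ is bounded in $t$. So for $g=g(t)$ all such $y$ lie in one finite-dimensional space. On that space the conditions form a finite linear system with coefficients in $\F[t]$. It has only the zero solution at $t=0$, and hence for all but finitely many $t$.
\end{proof}

Call a matrix $X$ \emph{simple} if $X(-w)=CX(w)C$ and $X$ is conjugate under $K$ to a matrix $\sum_{p=1}^kx_pe_{i_pj_p}$ whose $2k$ subscripts are distinct. Then $X^2=0$.

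\begin{lemma}\label{move}
Let $g$ be good, and let $X$ be simple with $\deg X\le2m$ for an integer $m\ge0$. For all but finitely many $t\in\F$, the matrix $g(I+tX)$ is good and $\rho(g,g(I+tX))\le8m$.
\end{lemma}

\begin{proof}
After multiplying $g$ on the right by an element of $K$, we may assume that $X=\sum_px_pe_{i_pj_p}$. Suppose first that some set $\Omega$ of even size contains all the $j_p$ and none of the $i_p$. Split $\Omega$ into pairs. Let $A$ be the identity outside $\Omega$, and on each pair let it be
\[
\begin{bmatrix}\epsilon w^2&-1\\1&0\end{bmatrix}\qquad\text{or}\qquad
\begin{bmatrix}1+\epsilon^2w^2&\epsilon w\\ \epsilon w&1\end{bmatrix},
\]
according as the two signs of $C$ agree or differ. Then $A\in G$, $\|A\|\le2$, and $A\in K$ for $\epsilon=0$. By Lemma \ref{open} we can fix $\epsilon\ne0$ such that $gA^\nu$ is good for all $|\nu|\le m$.

Each block has determinant $1$ and an even trace of degree $2$. So its eigenvalues are $\xi^{\pm1}$ with $\xi\in\F((w^{-2}))$ and $\deg\xi=2$. Its spectral projections $(A-\xi^{-1})/(\xi-\xi^{-1})$ and $(\xi-A)/(\xi-\xi^{-1})$ have degree at most $0$. Multiplying $X$ on the right by these projections gives $X=X_++X_-$ with $\deg(X_\pm A^{\mp m})\le0$. The nonzero entries of $X_\pm$ lie in rows outside $\Omega$ and columns in $\Omega$. Hence $AX_\pm=X_\pm$ and $X_+X_-=0$, and so
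\[
I+tX=A^{-m}\,(I+tX_+A^{-m})\,A^{2m}\,(I+tX_-A^{m})\,A^{-m}.
\]
This word has $4m$ letters $A^{\pm1}$ and two letters in $K$. At $t=0$, each initial segment equals $A^\nu$ with $|\nu|\le m$. By Lemma \ref{open}, for all but finitely many $t$, the product of $g$ with each initial segment is good. This gives a path of length at most $4m$.

A set $\Omega$ exists unless $s=2k$ with $k$ odd. In that case $k\ge3$. Write $X=X'+X''$, where $X'$ is one term of the sum. The first case applies to both $X'$ and $X''$, and $I+tX=(I+tX')(I+tX'')$. Concatenate the two words. The first equals $I$ at $t=0$, so the same argument gives a path of length at most $8m$.
\end{proof}

For $h\in G$, let $\delta(h)$ be the supremum of $\rho(g,gh)$ over all $g$ such that $g$ and $gh$ are good, with $\sup\emptyset=0$. It is unchanged by multiplication by $K$ on either side, and $\delta(h)\le1$ if $\|h\|\le2$.

\begin{lemma}\label{delta}
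If $\|h\|\le N$, then $\delta(h)\le20N+37$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $X$ and $X'=h^{-1}Xh$ are simple, with degrees at most $2m$ and $2m'$. We claim that
\begin{equation}\label{step}
\delta(h)\le\delta((I+X)h)+8(m+m').
\end{equation}
Let $g$ and $gh$ be good. By Lemma \ref{move} we can choose $t$ so that
\[
g'=g(I+tX)\qquad\text{and}\qquad g'(I+X)h=gh\,(I+(t+1)X')
\]
are good, and lie within $8m$ of $g$ and within $8m'$ of $gh$, respectively. The triangle inequality gives \eqref{step}.

\emph{Step 2.} Let $D\in G$ be a monomial matrix with the entry $w^{\mu_i}$ in row $i$. Choose disjoint pairs $(i,j)$ of rows, and for each pair an integer $\nu$ with $(-1)^{\nu-\mu_j}=C_{ii}C_{jj}$. We claim that there is a monomial matrix $D'\in G$, in which each pair of exponents $(\mu_i,\mu_j)$ is replaced by $(\nu,\mu_i+\mu_j-\nu)$, such that
\begin{equation}\label{exchange}
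\delta(D)\le\delta(D')+4\max|\nu-\mu_i|+4\max|\nu-\mu_j|+8 .
\end{equation}
The maxima are taken over the pairs. To see this, put $\kappa=\nu-\mu_j$ and
\[
Z_\kappa=\begin{bmatrix}-1&w^\kappa\\-w^{-\kappa}&1\end{bmatrix},\qquad
k_c=\begin{bmatrix}1&0\\cw^{-\kappa}&1\end{bmatrix}.
\]
Then
\[
Z_\kappa=k_1\begin{bmatrix}0&w^\kappa\\0&0\end{bmatrix}k_1^{-1},\qquad
I+Z_\kappa=k_2\begin{bmatrix}0&w^\kappa\\-w^{-\kappa}&0\end{bmatrix},
\]
and $k_c$ has entries in $\cO$ if $\kappa\ge0$. Interchanging the two coordinates turns $Z_{-\kappa}$ into $-Z_\kappa$. Let $X$ have the block $Z_\kappa$ on each pair with $\kappa\ge0$, the block $-Z_\kappa$ on each pair with $\kappa<0$, and zeros elsewhere. Then $X$ is simple and $(I+X)D\in KD'$. The matrix $D^{-1}XD$ consists of blocks $\pm Z_{\nu-\mu_i}$ on disjoint pairs, so it is simple too. Now \eqref{step} gives \eqref{exchange}.

\emph{Step 3.} Gaussian elimination with pivots of largest degree shows that $h\in KDK$ for a monomial matrix $D$ as above. Here $\sum_i\mu_i=0$ and $|\mu_i|\le N$. Number the rows so that all partial sums $\pi_k=\mu_1+\dots+\mu_k$ lie in $[-N,N]$, with $\pi_0=0$. This is done by always taking a next term of sign opposite to the current sum, or any term if that sum is zero.

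Apply Step 2 to the pairs $(2p-1,2p)$ with $\nu=-\pi_{2p-2}+\eta_p$, where $\eta_p\in\{0,1\}$ gives the required parity. The two maxima are at most $N+1$ and $2N+1$, so the cost in \eqref{exchange} is at most $12N+16$. The exponents become
\[
\mu'_{2p-1}=-\pi_{2p-2}+\eta_p,\qquad\mu'_{2p}=\pi_{2p}-\eta_p .
\]
If $s$ is odd, the last exponent also has this form, with $\eta_p=0$.

Next apply Step 2 to the pairs $(2p,2p+1)$ with $\nu\in\{0,1\}$. The maxima are at most $N+2$ and $N+1$, so the cost is at most $8N+20$. Since $\mu'_{2p}+\mu'_{2p+1}=\eta_{p+1}-\eta_p$, all exponents now lie in $[-2,2]$. The resulting matrix has $\delta\le1$, and the total is $20N+37$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Let $B$ be the centered form of $\pP_e$, with row signs $(E,C)$ and column signs $(E',C')$. By Lemma \ref{trace}, the two lists of types differ, up to order, by replacing some disjoint pairs $(+,\gamma),(-,\gamma)$ with $(+,-\gamma),(-,-\gamma)$. The matrix $\left[\begin{smallmatrix}u&v\\v&u\end{smallmatrix}\right]$ has determinant $1$ and makes exactly this change. A direct sum of such blocks and an identity, with its rows and columns permuted, gives a matrix $B_0$ with $\|B_0\|\le1$ and $BB_0\in\Gamma$.

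By Lemma \ref{delta}, $BB_0$ is a product of at most $20(N+1)+37$ elements of $\Gamma$ of size at most $2$. Append the factor $B_0^{-1}$, undo the centering, and put $\wt\pP_j=(\pP_j^{-1})^*$. This is a cascade of order $2$ with $J\le20N+58$.

(ii) Let $U=B_J\cdots B_1$ be the centered form of a cascade of order $\ell$. Its first row is $e_1+ae_s$, where $a$ is now centered and has degree $n$. For $0\le t\le J$ put
\[
x_t=e_1(B_t\cdots B_1)^{-1},\qquad y_t=(e_1+ae_s)(B_t\cdots B_1)^{-1}=e_1B_J\cdots B_{t+1}.
\]
The difference $y_t-x_t$ is $a$ times a nonzero homogeneous row. Hence
\begin{equation}\label{maxn}
\max(\deg x_t,\deg y_t)\ge n .
\end{equation}
For $\ell=2$ we have $\deg x_t\le2t$ and $\deg y_t\le2(J-t)$. Taking $t=\lfloor J/2\rfloor$ gives $J\ge n-1$.

Now let $s=2$ and $n>4\ell$, and put $\varphi_t=\deg y_t-\deg x_t$. Then $\varphi_0=n$, $\varphi_J\le-n$ and $|\varphi_{t+1}-\varphi_t|\le2\ell$. We obtain a contradiction by showing that $\varphi_t>0$ implies $\varphi_{t+1}>0$.

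If $\deg x_t+\deg y_t\le n+2\ell$, then \eqref{maxn} gives $\varphi_t\ge n-2\ell>2\ell$, which suffices. Otherwise, write $y_t=cx_t+y'$ with $c\in\K$, where $y'$ vanishes in a coordinate at which $x_t$ attains its degree. The determinant of the rows $x_t,y_t$ has degree $n$, so
\[
\deg y'=n-\deg x_t<\deg y_t-2\ell .
\]
It follows that $\deg(y'B_{t+1}^{-1})<\deg y_t-\ell\le\deg y_{t+1}$. Hence $\varphi_{t+1}=\deg c=\varphi_t$.
\end{proof}

\section{Application to Biorthogonal Multiwavelets with Symmetry}

Let $d\ge2$ be a dilation factor. For a filter $\pa(z)=\sum_{\gamma=0}^{d-1}z^\gamma\pa^{[\gamma]}(z^d)$ and a second filter $\wt\pa$, put $[\pa,\wt\pa]=d\sum_\gamma\pa^{[\gamma]}(\wt\pa^{[\gamma]})^*$. Consider $r\times r$ low-pass filters $\pa_0,\wt\pa_0$ with $[\pa_0,\wt\pa_0]=I_r$. As in \cite{Z}, assume that both satisfy
\begin{equation}\label{mask}
\pa(z)=\diag(\varepsilon_jz^{dc_j})\,\pa(1/z)\,\diag(\varepsilon_jz^{-c_j}),
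\end{equation}
where $\varepsilon_j=\pm1$ and $dc_l-c_j\in\Z$ for all $l,j$.

\begin{corollary}
Let $\len\pa_0\le\ell$ and $\len\wt\pa_0\le\wt\ell$. There are $r\times r$ high-pass filters $\pa_m,\wt\pa_m$, $1\le m<d$, with the following properties.
\begin{enumerate}
\item[\rm(i)] Perfect reconstruction holds: $[\pa_m,\wt\pa_{m'}]=\delta_{mm'}I_r$ for $0\le m,m'<d$.
\item[\rm(ii)] Both $\pa_m$ and $\wt\pa_m$ satisfy \eqref{mask} with the left factor replaced by $\diag(\varepsilon_j^mz^{dc_j^m})$, for some signs $\varepsilon_j^m$ and some $c_j^m\in c_1+\Z$.
\item[\rm(iii)] All lengths are at most $\ell+\wt\ell+3d/2$. If $r=1$ and $d\ne3$, one can instead achieve the bound $\max(\ell,\wt\ell)+2d$.
\end{enumerate}
\end{corollary}

\begin{proof}
The row filters form a free module of rank $dr$ over $\F[z^d,z^{-d}]$. Give the tap $z^ke_j$ the position $(k+c_j/2)/d-c_1/2$. For $c\in\Z$, the map
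\[
\tau_cb=z^{d(c_1+c)}\,b(1/z)\diag(\varepsilon_jz^{-c_j})
\]
reflects positions about $c/2$. The taps fall into $dr$ classes under shifts by $z^d$, and $\tau_0$ permutes these classes. From each fixed class take one tap; its position lies in $\frac12\Z$. From each pair of interchanged classes take a tap $b$, choose $c\in\Z$ with $c/2$ within $1/4$ of its position, and form $b\pm\tau_cb$. This gives a basis that is orthogonal for $[\cdot,\cdot]$ and has constant norms. Each member satisfies $\tau_cb=\pm b$ for some $c$ and has its taps within $1/4$ of $c/2$.

Row $j$ of $\pa_0$ satisfies $\tau_{c_j-c_1}b=\varepsilon_jb$, and its taps lie within $\ell/(2d)$ of its center. The same holds for $\wt\pa_0$ with $\wt\ell$. Expand $\pa_0$ in the basis above and $\wt\pa_0$ in the dual basis, which differs from it by constant factors. The coefficients form an admissible pair of $r\times dr$ matrices with lengths at most $\ell/d+1/2$ and $\wt\ell/d+1/2$. Conversely, a row of length $N$ in an extension gives a symmetric row filter of length at most $d(N+1/2)$. The corollary now follows from Theorems \ref{t1} and \ref{t2}.
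\end{proof}

If $\pa_0$ and $\wt\pa_0$ have biorthogonal refinable function vectors in $L_2(\mathbb R)$, these filters yield symmetric biorthogonal multiwavelets as in \cite[Section 3]{Z}.

\section{Conclusions and Remarks}

Biorthogonal matrix extension with symmetry admits support control for any number of rows. The optimal bound is $n+\wt n$ if $2\le r<s$ or $(r,s)=(1,3)$. In all other cases with $r<s$ it is $\max(n,\wt n)$ or one more. For $s\ge3$, every extension is a cascade of factors of length at most $2$, and their number is linear in the length with a constant independent of $r$ and $s$. For $s=2$ no bound on the length of the factors is possible.

Two finer questions remain open. For $r=1$ and $s\ge4$, the value of $\Lambda$ is $\max(n,\wt n)$ if $n\wt n=0$, and $n+1$ if $n=\wt n$ is odd. For the other parameters we have not decided which of the two values in Theorem \ref{t2}(iii) occurs. Also, the best uniform coefficient of $N$ in Theorem \ref{t3}(i) lies between $1$ and $20$, and we have not determined it.

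\end{document}
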